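# A short proof of the nuclearity criterion for Nica–Pimsner algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kakariadis proved that the Cuntz–Nica–Pimsner algebra of a compactly aligned product system, over a quasi-lattice controlled by $\mathbb N^N$ with a minimality property, is nuclear exactly when the embedding of its coefficient algebra is nuclear. The known proofs build a fixed point algebra through successive extensions. We replace that analysis by one explicit formula. After averaging, it gives a conditional expectation from the commutant of the coefficient algebra onto the commutant of the whole algebra, and the criterion follows. The argument needs no induction and no theory of exact C\*-algebras. It applies to every Nica-covariant representation, with or without a gauge action.

## 1. Introduction

### 1.1 Setting

We write $\mathbb N=\{0,1,2,\dots\}$ and $[S]$ for the closed linear span of $S$. We abbreviate "unital completely positive" to "ucp".

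Let $(G,P)$ be a quasi-lattice ordered group. In particular, $P$ is a submonoid of $G$ with $P\cap P^{-1}=\{e\}$, ordered by $p\le q\iff q\in pP$. If $p,q\in P$ have a common upper bound, they have a least one, $p\vee q$. Otherwise we write $p\vee q=\infty$.

Fix a *controlled map* $\vartheta\colon(G,P)\to(\mathbb Z^N,\mathbb N^N)$. This is a homomorphism with $\vartheta(P)\subseteq\mathbb N^N$ that is finite-to-one on $P$ and satisfies $\vartheta(p\vee q)=\vartheta(p)\vee\vartheta(q)$ whenever $p\vee q<\infty$. Thus, for $n\in\mathbb N^N$, the set
$$F_n=\{p\in P:\vartheta(p)\le n\}$$
is finite, contains $e$, and is closed under those joins that exist.

Let $X=(X_p)_{p\in P}$ be a compactly aligned product system with coefficient algebra $X_e=A$, as in [Fow, Kak]. The left actions may be degenerate and non-injective. A *representation* $(\pi,t)$ consists of linear maps $t_p$ from $X_p$ into a C\*-algebra, where $t_e=\pi$ is a $*$-homomorphism and
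$$t_p(\xi)t_q(\eta)=t_{pq}(\xi\eta),\qquad t_p(\xi)^*t_p(\xi')=\pi(\langle\xi,\xi'\rangle).$$
It induces $*$-homomorphisms $\psi_p$ on the compact operators $\mathcal K(X_p)$, with $\psi_p(\theta_{\xi,\xi'})=t_p(\xi)t_p(\xi')^*$. It is *Nica-covariant* if $\psi_p(k)\psi_q(l)$ equals $\psi_{p\vee q}((k\otimes1)(l\otimes1))$ when $p\vee q<\infty$, and is zero otherwise. (Compact alignment says that $(k\otimes1)(l\otimes1)$ is compact on $X_{p\vee q}$.)

Throughout, $(\pi,t)$ is a Nica-covariant representation, and
$$C=C^*(\pi,t),\qquad Y_p=[t_p(X_p)],\qquad K_p=[Y_pY_p^*],\qquad K_\infty=\{0\}.$$
The definitions give
$$[Y_pY_q]=Y_{pq}\ \ (p\ne e),\qquad [K_pY_p]=Y_p,\qquad K_pK_q\subseteq K_{p\vee q}.\tag{1}$$

As in [Kat, Kak], a $*$-homomorphism $\varphi\colon A_1\to A_2$ is *nuclear* if, for every C\*-algebra $D$, the map $A_1\otimes_{\max}D\to A_2\otimes_{\max}D$ factors through $A_1\otimes_{\min}D$. This agrees with the definition by completely positive approximations [BO, §3.8].

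### 1.2 Results

**Theorem 1.** *If $C\subseteq B(H)$, there is a conditional expectation from $\pi(A)'$ onto $C'$.*

**Theorem 2.** *The algebra $C$ is nuclear if and only if $\pi\colon A\to C$ is nuclear.*

A *gauge action* is an action $\beta$ of $\mathbb T^N$ on $C$ with $\beta_z(x)=z^{\vartheta(p)}x$ for $x\in Y_p$. When there is one, put
$$B=C^\beta,\qquad B_+=[\,Y_pY_q^*:\vartheta(p)=\vartheta(q)\ne0\,],\qquad \Delta=[\,K_p:p\in P\,],\qquad I=\pi^{-1}(B_+).$$
The positive part $B_+$ is denoted by $B_{(\underline 0,\infty]}$ in [Kak].

**Theorem 3.** *If $C$ has a gauge action, the following are equivalent.*

- (i) *$A/I$ is nuclear and $\pi\colon I\to B_+$ is nuclear.*
- (ii) *$\pi\colon A\to\Delta$ is nuclear.*
- (iii) *$\pi\colon A\to B$ is nuclear.*
- (iv) *$\pi\colon A\to C$ is nuclear.*
- (v) *$\Delta$ is nuclear.*
- (vi) *$B$ is nuclear.*
- (vii) *$C$ is nuclear.*

The main theorem of [Kak], Theorem A there, is the equivalence of (i), (iv) and (vii) for the Cuntz–Nica–Pimsner algebra $\mathcal{NO}(X)$, when $\vartheta$ has a minimality property. Its most general form [Kak, Theorem 5.5] is Theorem 3 under three further hypotheses:

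- $\vartheta$ has the minimality property;
- $\pi$ is injective;
- there is a conditional expectation $C\to\Delta$ that stays faithful on all minimal and maximal tensor products.

We assume none of these.

### 1.3 Previous work and what is new

Katsura [Kat] proved the criterion for Cuntz–Pimsner algebras, where $P=\mathbb N$. Kakariadis's proof of the hard implication (iv)⇒(vii) has four stages.

1. Katsura's linking algebra argument transfers nuclearity of the embedding from $A$ to each $K_p$.
2. Two-out-of-three lemmas are proved for nuclear maps between extensions. They rest on Kirchberg's theory of exact C\*-algebras.
3. A double induction over boxes in $\mathbb N^N$, with cut-downs to corners, shows that $\Delta$ is nuclear.
4. A further induction produces the faithful expectations needed to pass from $\Delta$ to $\mathcal{NO}(X)$.

Kakariadis, Katsoulis, Laca and Li [KKLL, Theorem B] removed minimality. They proved (iv)⇔(vii) for injective equivariant representations over right LCM semigroups controlled by amenable groups. Their proof also uses the linking algebra and two-out-of-three arguments, together with a "controlled elimination" method.

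Recently Kakariadis and Paraskevas [KP, Theorems C and E] treated equivariant representations over subsemigroups of amenable groups. They iterate a gluing theorem for nuclear embeddings over the cores. For strongly finitely aligned semigroups and injective Fock covariant representations, they then reduce from the cores to $A$. Both [KKLL] and [KP] cover semigroups that we do not consider.

The contribution of this paper is Theorem 1, proved by formula (8) below, and the resulting proof of the criterion. **All four stages above are eliminated.** The hard implication is proved in Sections 2 and 3, without passing through a fixed point algebra. This also removes the equivariance hypothesis of the cited criteria; to my knowledge, Theorem 2 is new in that generality. The separate exactness theorems of [Kak] are neither used nor reproved.

Several ingredients are classical.

- The endomorphisms $\alpha_p$ below come from Arveson [Arv], Muhly–Solel [MS] and Fowler [Fow].
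- The projections $Q_{n,p}$ are a standard device for quasi-lattices; see Laca–Raeburn [LR].
- For Cuntz isometries $S_i$, the commutant is the fixed point algebra of $T\mapsto\sum_iS_iTS_i^*$ (see [Lac]), and Theorem 1 reduces to the familiar averaging of the powers of this map.
- The extension argument in Section 3 is Lance's trick [Lan], [BO, §3.6].
- The proof of (i)⇒(iii) is Katsura's diagram chase [Kat, Proposition A.6], written out here.

### 1.4 General facts used

We use Arveson's extension theorem, multiplicative domains, and the fact that $\otimes_{\max}$ preserves short exact sequences [BO, Chapters 1 and 3]. We also use the following two textbook results; see [Bla, §§IV.2–IV.3].

**(N1)** (Connes [Con], Choi–Effros [CE].) A C\*-algebra $C$ is nuclear if $C^{**}$ is injective. Since a von Neumann algebra is injective exactly when its commutant is, it suffices to find a conditional expectation $B(H)\to C'$ in the universal representation of $C$.

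**(N2)** Nuclearity passes to ideals, to quotients, and to ranges of conditional expectations.

## 2. Proof of Theorem 1

Write $M=\pi(A)'$.

### Step 1. The endomorphisms of $M$

Let $\alpha_e=\mathrm{id}_M$. For $p\ne e$, let $U_p\colon X_p\otimes_\pi H\to H$ be the isometry $\xi\otimes h\mapsto t_p(\xi)h$, and put
$$\alpha_p(T)=U_p(1\otimes T)U_p^*\qquad(T\in M).$$
The operator $1\otimes T$ is well defined and bounded because $T$ commutes with $\pi(A)$. Since $U_p$ intertwines the left actions of $A$, the map $\alpha_p$ is a $*$-endomorphism of $M$.

Put $R_p=\alpha_p(1)$ and $R_\infty=0$. Then $R_e=1$. For $p\ne e$, the projection $R_p$ has range $[Y_pH]=[K_pH]$, so it is the strong limit of any approximate unit of $K_p$. In particular, every $R_p$ lies in $C''$.

For all $p,q\in P$ we have
$$\alpha_p(T)\,x=x\,T\qquad(T\in M,\ x\in Y_p),\tag{2}$$
$$\alpha_p(T)=TR_p\qquad(T\in C'),\tag{3}$$
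$$\alpha_p\circ\alpha_q=\alpha_{pq},\tag{4}$$
$$R_pR_q=R_{p\vee q}.\tag{5}$$

Each identity is trivial if one of its indices is $e$, so assume $p,q\ne e$. Identity (2) restates the definition. For (3), both sides agree on $[Y_pH]$ by (2) and vanish on its orthogonal complement.

For (4), take $x\in Y_p$ and $y\in Y_q$. Then $\alpha_p(\alpha_q(T))xy=xyT=\alpha_{pq}(T)xy$, so the two operators agree on $[Y_{pq}H]$. Both vanish on its orthogonal complement, because the projection $\alpha_p(\alpha_q(1))$ has range $[Y_pR_qH]=[Y_{pq}H]$.

For (5), put $w=p\vee q$. By (1), $(1-R_w)K_pK_q=0$. Taking limits along approximate units gives $R_pR_q=R_wR_pR_q$. This equals $R_w$, since $R_w\le R_p$ and $R_w\le R_q$ by (4).

### Step 2. Partitions of unity

By (5), the projections $R_p$ commute. For $n\in\mathbb N^N$ and $p\in F_n$, define the projection
$$Q_{n,p}=R_p\prod_{q\in F_n,\ q>p}(1-R_q)\ \in\ M\cap C''.$$
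For $q\in F_n$, identity (5) gives
$$Q_{n,p}R_q=\begin{cases}Q_{n,p}&\text{if }q\le p,\\0&\text{otherwise.}\end{cases}\tag{6}$$
Indeed, if $q\not\le p$, then $p\vee q$ is either $\infty$ or an element of $F_n$ strictly above $p$.

By (6), the projections $Q_{n,p}$ for $p\in F_n$ are mutually orthogonal. They also sum to $1$. To see this, let $z$ be a minimal projection in the finite-dimensional abelian algebra generated by $\{R_q:q\in F_n\}$. Choose $p\in F_n$ maximal with $z\le R_p$, which is possible since $R_e=1$. Then $z\le Q_{n,p}$.

Now let $s\in P$. The elements of $F_{n+\vartheta(s)}$ strictly above $sp$ are exactly the $sq$ with $q\in F_n$ and $q>p$. Hence (4) and $R_{sp}\le R_s$ give
$$\alpha_s(Q_{n,p})=R_{sp}\prod_{q\in F_n,\ q>p}(R_s-R_{sq})=Q_{n+\vartheta(s),\,sp}.\tag{7}$$

### Step 3. The formula and its average

Define $\Psi_n\colon M\to M$ by
$$\Psi_n(T)=\sum_{p\in F_n}Q_{n,p}\,\alpha_p(T)\,Q_{n,p}.\tag{8}$$
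This map is completely positive. For $T\in C'$, identity (3) gives $\Psi_n(T)=T\sum_pQ_{n,p}=T$. In particular, $\Psi_n$ is unital.

Fix $s\in P$ and put $m=n+\vartheta(s)$, so that $s\in F_m$. By (6), multiplying $\Psi_m(T)$ by $R_s$ keeps exactly the terms indexed by $F_m\cap sP=sF_n$. By (4) and (7),
$$\Psi_m(T)R_s=\sum_{p\in F_n}Q_{m,sp}\,\alpha_{sp}(T)\,Q_{m,sp}=\alpha_s(\Psi_n(T)).$$
Multiplying on the right by $x\in Y_s$ and using (2), we obtain
$$\Psi_{n+\vartheta(s)}(T)\,x=x\,\Psi_n(T)\qquad(T\in M,\ x\in Y_s).\tag{9}$$

Let $\mu$ be a translation-invariant mean on $\ell^\infty(\mathbb N^N)$, for example a weak\* cluster point of the averages over the cubes $\{0,\dots,k\}^N$. Define $\Psi\colon M\to B(H)$ by
$$\langle\Psi(T)h,h'\rangle=\mu\big(n\mapsto\langle\Psi_n(T)h,h'\rangle\big).$$
Then $\Psi$ is ucp and fixes $C'$ pointwise. By (9) and the invariance of $\mu$, the range of $\Psi$ commutes with every $Y_s$. The range is self-adjoint, so it also commutes with every $Y_s^*$, and therefore lies in $C'$. Thus $\Psi$ is a conditional expectation onto $C'$. ∎

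## 3. Proof of Theorem 2

If $C$ is nuclear, then so is every $*$-homomorphism into $C$.

Conversely, suppose that $\pi\colon A\to C$ is nuclear, and let $C\subseteq B(H)$ be the universal representation. Composing $A\otimes_{\min}C'\to C\otimes_{\max}C'$ with multiplication gives a $*$-homomorphism
$$A\otimes_{\min}C'\to B(H),\qquad a\otimes T\mapsto\pi(a)T.$$

Let $\tilde A$ be $A$ with a new unit adjoined. The space $\tilde A\otimes_{\min}C'$ is the topological direct sum of $A\otimes_{\min}C'$ and $1\otimes C'$. So the $*$-homomorphism extends to $\tilde A\otimes_{\min}C'$ by $1\otimes T\mapsto T$. By Arveson's theorem, it extends further to a ucp map
$$\Theta\colon\tilde A\otimes_{\min}B(H)\to B(H).$$

Put $\Phi(T)=\Theta(1\otimes T)$ for $T\in B(H)$. Then $\Phi$ is ucp and fixes $C'$ pointwise. Since $A\otimes1$ lies in the multiplicative domain of $\Theta$,
$$\pi(a)\Phi(T)=\Theta(a\otimes T)=\Phi(T)\pi(a)\qquad(a\in A).$$
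So $\Phi$ takes values in $\pi(A)'$. With $\Psi$ from Theorem 1, the composite
$$B(H)\xrightarrow{\ \Phi\ }\pi(A)'\xrightarrow{\ \Psi\ }C'$$
is a conditional expectation onto $C'$. By (N1), $C$ is nuclear. ∎

## 4. Proof of Theorem 3

We first check the usual description of $B$. The set $F_0$ is a finite submonoid of $G$, hence a subgroup. Since $P\cap P^{-1}=\{e\}$, we get $F_0=\{e\}$.

By (1), $Y_q^*Y_r\subseteq[Y_q^*K_{q\vee r}Y_r]$ and $Y_q^*Y_{qu}\subseteq Y_u$. So $Y_q^*Y_r=0$ if $q\vee r=\infty$, and otherwise
$$Y_pY_q^*\,Y_rY_s^*\subseteq[Y_{pu}Y_{sv}^*],\qquad\text{where }q\vee r=qu=rv.\tag{10}$$
Hence $C=[Y_pY_q^*:p,q\in P]$. Averaging over $\beta$ gives a conditional expectation from $C$ onto $B$, and shows that
$$B=[\,Y_pY_q^*:\vartheta(p)=\vartheta(q)\,]=\pi(A)+B_+.$$
By (10), $B_+$ is an ideal of $B$, and so $B/B_+\cong A/I$. By (1), $\Delta$ is a C\*-algebra with $\pi(A)\subseteq\Delta\subseteq B$.

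The implications (v)⇒(ii)⇒(iii)⇒(iv) are immediate, and (iv)⇒(vii) is Theorem 2. The implications (vii)⇒(vi)⇒(i) follow from (N2). It remains to prove (i)⇒(iii) and (vi)⇒(v).

**(i)⇒(iii).** Let $D$ be a C\*-algebra, and let $x\in A\otimes_{\max}D$ map to $0$ in $A\otimes_{\min}D$. Then $x$ maps to $0$ in $(A/I)\otimes_{\min}D=(A/I)\otimes_{\max}D$. So $x$ is the image of some $y\in I\otimes_{\max}D$.

Since $I\otimes_{\min}D$ embeds in $A\otimes_{\min}D$, the element $y$ maps to $0$ in $I\otimes_{\min}D$. As $\pi\colon I\to B_+$ is nuclear, $y$ maps to $0$ in $B_+\otimes_{\max}D$. Hence $x$ maps to $0$ in $B\otimes_{\max}D$, as required.

**(vi)⇒(v).** By (N2), it suffices to find a conditional expectation $B\to\Delta$. Represent $C$ faithfully on $H$, and use the projections of Section 2 to define ucp maps
$$E_n(b)=\sum_{r\in F_n}Q_{n,r}\,b\,Q_{n,r}\qquad(b\in B(H)).$$
Let $b=xy^*$, where $x\in Y_p$, $y\in Y_q$ and $\vartheta(p)=\vartheta(q)\le n$. Note that $b=R_pbR_q$.

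- Suppose $p\ne q$. Then $p\vee q=\infty$, since otherwise $p^{-1}(p\vee q)$ and $q^{-1}(p\vee q)$ would both lie in $F_0=\{e\}$. So no $r$ lies above both $p$ and $q$, and (6) gives $E_n(b)=0$.
- Suppose $p=q$. By (2) and its adjoint, $b$ commutes with $\alpha_p(M)$. For every $s\in P$, this algebra contains $R_pR_s=R_{p\vee s}$. Since $b=R_pbR_p$, it follows that $b$ commutes with every $R_s$. Hence $E_n(b)=b$.

Elements of this form span a dense subspace of $B$ as $n$ varies. So the net $(E_n|_B)_{n\in\mathbb N^N}$ converges pointwise in norm to a conditional expectation onto $\Delta$. ∎

## 5. The Cuntz–Nica–Pimsner algebra

**Corollary 4** (Theorem A of [Kak], without minimality). *Let $C$ be $\mathcal{NO}(X)$, or any CNP-relative quotient of the Nica–Toeplitz algebra $\mathcal{NT}(X)$. Then $A$ embeds in $C$. With $I=A\cap B_+$, the following are equivalent.*

1. *$A/I$ is nuclear and the embedding $I\hookrightarrow B_+$ is nuclear.*
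2. *The embedding $A\hookrightarrow C$ is nuclear.*
3. *$C$ is nuclear.*

*Proof.* The algebra $\mathcal{NT}(X)$ is universal for Nica-covariant representations, so it has a gauge action. By definition, $C$ is obtained from it by imposing some or all of the Cuntz–Nica–Pimsner relations. These have the form $\sum_{p\in F}\psi_p(k_p)=0$ with $F$ finite. Their left sides are fixed by the gauge action, so the action descends to $C$ and Theorem 3 applies.

It remains to justify the word "embedding". Sims and Yeend [SY, Lemma 3.15 and Theorem 4.1] show that $A\to\mathcal{NO}(X)$ is injective if every nonempty subset of $P$ that is bounded above has a maximal element. This holds here, because a subset bounded by $p$ lies in the finite set $F_{\vartheta(p)}$. The map $A\to\mathcal{NO}(X)$ factors through $C$, so $A\to C$ is injective too. ∎

**Remark.** The only deep input in our proof is the equivalence of nuclearity with injectivity of the bidual. It enters through (N1) and the quotient part of (N2). Some input of this kind is forced by Kakariadis's theorem itself.

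Indeed, let $J$ be an ideal of a nuclear C\*-algebra $A$. Take $P=\mathbb N$ and $X_n=J$ for $n\ge1$. Represent $X$ in $C(\mathbb T)\otimes A$ by $\pi(a)=1\otimes a$ and $t_n(\xi)=z^n\otimes\xi$. Then $B=\Delta\cong A$ and $I=J$, so (iv)⇒(i) says that $A/J$ is nuclear. This is the Choi–Effros quotient theorem, whose standard proof goes through the same equivalence.
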